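\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\f}{\phi}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\onto}{\twoheadrightarrow}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\title{Bases of Saturated Proalgebraic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L15, 14L17, 20E18}
\keywords{Free proalgebraic groups; saturated proalgebraic groups; embedding problems; marked groups}

\begin{document}

\begin{abstract}
Wibmer proved that, over a field $k$ of characteristic zero, a pro-$\CC$-group of rank $\kappa\geq|k|$ is free on a set of cardinality $\kappa$ exactly when it is saturated. We give a short proof. Both implications come from a single recursion that lifts generators from a quotient. In a saturated group this recursion produces a basis.
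\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

To recognize a free profinite group of infinite rank, it is enough to solve sufficiently many embedding problems. This is due to Iwasawa \cite{Iwa} for countable rank and to Melnikov and Chatzidakis in general (see \cite[Section 3.5]{RZ} or \cite[Section 25.1]{FJ}). Wibmer \cite{Wib} extended the criterion to proalgebraic groups, i.e., affine group schemes over a field $k$. His theorem is the group theoretic basis of the proof of Matzat's conjecture on the freeness of the absolute differential Galois group of $k(x)$ (\cite{BHHWa}, \cite{BHHWb}, \cite{FW}). The purpose of this note is to give a simpler proof of that theorem.

Let $\CC$ be a formation of algebraic groups, for instance the class of all linear algebraic groups, and let $\Gamma$ be a pro-$\CC$-group. An \emph{embedding problem} for $\Gamma$ is a pair $(\alpha,\beta)$ of epimorphisms of pro-$\CC$-groups as in the diagram
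\begin{equation} \label{eqn: EP}
\xymatrix{
\Gamma \ar@{->>}[rd]^{\beta} \ar@{..>>}[d]_{\f} & \\
G \ar@{->>}[r]^-{\alpha} & H
}
\end{equation}
and a \emph{solution} is an epimorphism $\f$ with $\alpha\f=\beta$. If $\Gamma$ has infinite rank $\kappa$, it is called \emph{saturated} when (\ref{eqn: EP}) is solvable whenever $\rank(H)<\kappa$ and $\rank(G)\leq\kappa$.

\begin{theo}[{\cite[Theorem 3.42]{Wib}}; Theorem \ref{theo: main} below] \label{theo: intro main}
Suppose that $k$ has characteristic zero and that $\Gamma$ is a pro-$\CC$-group of rank $\kappa\geq|k|$. Then $\Gamma$ is saturated if and only if it is a free pro-$\CC$-group on a set of cardinality $\kappa$.
\end{theo}

\subsection*{The known proof}

The argument in \cite{Wib} follows the profinite model. The free group is constructed by tannakian duality (Theorem 2.17 there), its rank is computed (Corollary 3.12), and it is shown to solve the relevant embedding problems with algebraic kernel (Proposition 3.41). Transfinite normal series with almost minimal factors then lead to arbitrary kernels (Lemmas 3.30--3.32 and Proposition 3.33). For the converse, a back and forth construction shows that two saturated groups of equal rank are isomorphic (Theorem 3.38). The refined criterion in \cite[Section 2]{BHHWb} builds on these results, and we know of no other proof.

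\subsection*{Lifting generators}

We work inside one group instead of comparing two. Fix a set $X$ of cardinality $\kappa\geq|k|$. A \emph{marking} of a proalgebraic group is a generating family of $\kb$-points, indexed by $X$, that converges to $1$. A \emph{basis} is a marking on which the group is free.

\begin{theo}[Proposition \ref{prop: lift}] \label{theo: intro lift}
In characteristic zero, let $G\onto H$ be an epimorphism of pro-$\CC$-groups with $\rank(H)<\kappa$ and $\rank(G)\leq\kappa$. Every marking of $H$ lifts to a marking of $G$. If $G$ is saturated of rank $\kappa$, the lift can be chosen to be a basis.
\end{theo}

Theorem \ref{theo: intro main} follows at once. If $\Gamma$ has a basis, we solve (\ref{eqn: EP}) by lifting the image of the basis from $H$ to $G$. If $\Gamma$ is saturated, we find a basis by lifting the marking of the trivial group. Thus we need neither a construction of the free group nor its rank, and neither almost minimal subgroups nor the uniqueness of saturated groups.

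What we keep from \cite{Wib} is the idea, classical for profinite groups, of sending unused generators to generators of the kernel. Our Lemma \ref{lemma: one step} is the argument of \cite[Proposition 3.41]{Wib}, applied to an arbitrary marking. The first half of Theorem \ref{theo: intro lift} is a relative analog of Douady's theorem that a profinite group has a generating set converging to $1$ (see \cite[Section 17.1]{FJ}), whose proof also enlarges a quotient step by step. Markings and their diagonal products are standard tools for abstract groups. The point that we have not found in the literature is that inserting one diagonal product at each step of the lifting process yields a basis. Lifting a fixed finite number of generators is a harder problem, solved for algebraic groups in \cite{BW}; it plays no role here.

\medskip

Section \ref{sec: free} contains the definitions and their formal consequences. The proof occupies Sections \ref{subsec: lifting} and \ref{subsec: main} and relies only on textbook facts about affine group schemes. In \cite[Theorem 3.24]{Wib} saturation is expressed in seven ways. Section \ref{subsec: other}, which is not needed for Theorem \ref{theo: intro main} as stated, shows that the theorem holds with each of them.

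\section{Free pro-$\CC$-groups} \label{sec: free}

In this section we restate the definition of a free pro-$\CC$-group in terms of markings.

\subsection{Preliminaries and notation}

Throughout, $k$ is a field of characteristic zero with algebraic closure $\kb$, $\kappa\geq|k|$ is a cardinal (necessarily infinite) and $X$ is a set of cardinality $\kappa$. A \emph{proalgebraic group} is an affine group scheme over $k$; it is \emph{algebraic} if it is of finite type. An \emph{epimorphism} $G\onto H$ is a morphism for which $k[H]\to k[G]$ is injective, and we then regard $k[H]$ as a subalgebra of $k[G]$. A normal closed subgroup $U$ of $G$ is \emph{coalgebraic} if $G/U$ is algebraic.

We use the following standard facts (\cite{Wat}, \cite[Chapter III, \S 3]{DG}). The map $N\mapsto k[G/N]$ is an inclusion reversing bijection from normal closed subgroups to Hopf subalgebras, so $k[G/\bigcap N_i]$ is generated by the $k[G/N_i]$. Each finite subset of $k[G]$ lies in $k[G/U]$ for some coalgebraic $U$. Algebraic groups are smooth, their quotients are algebraic, and epimorphisms between them are surjective on $\kb$-points. By the isomorphism theorems, a closed subgroup of $G$ that contains $N$ and maps onto $G/N$ equals $G$, and
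\begin{equation} \label{eqn: fibre}
G/(N\cap U)= G/N\times_{G/NU}G/U
\end{equation}
for all normal closed subgroups $N$ and $U$.

The \emph{rank} of $G$ is the least cardinality of a directed set $I$ such that $G=\varprojlim_{i\in I}G_i$ with algebraic groups $G_i$. We call $G$ \emph{small} if $\rank(G)<\kappa$. Equivalently, the $k$-algebra $k[G]$ has a set of fewer than $\kappa$ generators: in one direction take finitely many generators of each $k[G_i]$, and in the other take the Hopf subalgebras generated by the finite subsets of a generating set. In the same way, $\rank(G)\leq\kappa$ means that $\kappa$ generators suffice.

We fix a \emph{formation} $\CC$, i.e., a class of algebraic groups, not all trivial, that is closed under isomorphisms, quotients and subdirect products. (A subdirect product of two groups is a closed subgroup of their product that maps onto both.) A \emph{pro-$\CC$-group} is a projective limit of $\CC$-groups along epimorphisms, or equivalently, a proalgebraic group whose algebraic quotients all lie in $\CC$. A subdirect product of a pro-$\CC$-group $Q$ and a $\CC$-group $C$ is a pro-$\CC$-group, being the projective limit of its images in the groups $Q/U\times C$ with $U$ coalgebraic.

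\subsection{Markings}

Let $g=(g_x)_{x\in X}$ be a family in $G(\kb)$. It \emph{converges to $1$} if, in each algebraic quotient of $G$, all but finitely many $g_x$ become trivial. This amounts to requiring of every $f\in k[G]$ that
\begin{equation} \label{eqn: convergence}
f(g_x)=f(1)\quad\text{for all but finitely many } x\in X.
\end{equation}
It is enough to test (\ref{eqn: convergence}) on generators of the algebra $k[G]$. Hence convergence is preserved by morphisms, is unaffected by passing to a closed subgroup containing $g$, and can be checked componentwise in products and projective limits.

Let $\langle g\rangle$ be the smallest closed subgroup of $G$ whose $\kb$-points include all $g_x$. For a morphism $\f$ we have $\f(\langle g\rangle)=\langle\f(g)\rangle$, because a closed subgroup $L$ contains $\f(g)$ if and only if $\f^{-1}(L)$ contains $g$.

\begin{defi}
A \emph{marking} of $G$ is a family $g=(g_x)_{x\in X}$ in $G(\kb)$ that converges to $1$ and satisfies $\langle g\rangle=G$. We call $(G,g)$ a \emph{marked group}.
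\end{defi}

\begin{lemma} \label{lemma: markings}
\leavevmode
\begin{enumerate}
\item Let $g$ be a marking of $G$. A morphism $\f\colon G\to H$ is determined by $\f(g)$, and it is an epimorphism if and only if $\f(g)$ is a marking of $H$.
\item If $k[G]$ is a directed union of Hopf subalgebras $k[G_i]$, then compatible markings of the $G_i$ define a marking of $G$.
\item If $h$ is a marking of a small group $H$, then $h_x=1$ for infinitely many $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), note that two morphisms agree on a closed subgroup and that $\f(G)=\langle\f(g)\rangle$. In (ii) we obtain a family $g$ in $G(\kb)=\varprojlim G_i(\kb)$ converging to $1$. As $\langle g\rangle$ maps onto each $G_i$, its ideal meets each $k[G_i]$ in zero and so is zero. In (iii), applying (\ref{eqn: convergence}) to generators of $k[H]$ shows that $\{x\mid h_x\neq1\}$ is a union of fewer than $\kappa$ finite sets. It therefore has fewer than $\kappa$ elements.
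\end{proof}

\subsection{Bases}

Consider pairs $(G,g)$, where $G$ is a pro-$\CC$-group and $g=(g_x)_{x\in X}$ is a family in $G(\kb)$ converging to $1$ such that $\langle g\rangle$ is a pro-$\CC$-group. As in \cite[Definition 2.18]{Wib}, such a pair $(\Gamma,\iota)$ is a \emph{free pro-$\CC$-group on $X$} if for every such pair $(G,g)$ exactly one morphism $\Gamma\to G$ sends $\iota$ to $g$. We then call $\iota$ a \emph{basis} of $\Gamma$. The usual reduction to algebraic targets (cf.\ \cite[Remark 2.19]{Wib}) reads as follows.

\begin{lemma} \label{lemma: basis}
Every basis is a marking. A marking $\iota$ of a pro-$\CC$-group $\Gamma$ is a basis if for every marked $\CC$-group $(C,c)$ some morphism $\Gamma\to C$ sends $\iota$ to $c$.
\end{lemma}
\begin{proof}
If $\iota$ is a basis, there is a morphism $\Gamma\to\langle\iota\rangle\subseteq\Gamma$ fixing $\iota$. By uniqueness it is the identity, so $\langle\iota\rangle=\Gamma$. For the second claim let $(G,g)$ be a pair as above. Each algebraic quotient of $\langle g\rangle$ is a $\CC$-group marked by the image of $g$. The resulting morphisms from $\Gamma$ to these quotients are compatible by Lemma \ref{lemma: markings} (i). Their limit sends $\iota$ to $g$, and by the same lemma no other morphism $\Gamma\to G$ does.
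\end{proof}

\section{Saturated pro-$\CC$-groups}

We now lift markings and deduce the main theorem. Borrowing a term from \cite{BHHWb}, we call the embedding problem (\ref{eqn: EP}) \emph{admissible} if $H$ is small and $\ker(\alpha)$ is algebraic.

\subsection{Lifting markings} \label{subsec: lifting}

Characteristic zero enters through the following well-known fact (\cite[Lemma 5.13]{PS}), whose proof we recall.

\begin{lemma} \label{lemma: finite generation}
Every algebraic group $K$ is generated by finitely many elements of $K(\kb)$.
\end{lemma}
\begin{proof}
Generators of $K_{\kb}$ also generate $K$, so let $k=\kb$. Among the closed subgroups generated by finite sets choose one, $L$, of maximal dimension. For each $a\in K(k)$, the closed subgroup generated by $L$ and $a$ has identity component $L^o$. So $L^o$ is normal in $K$ and all $k$-points of $K/L^o$ have finite order. An algebraic group of positive dimension contains $\Ga$ or $\Gm$, and hence, in characteristic zero, a point of infinite order. Thus $K/L^o$ is finite, and it suffices to add coset representatives to the generators of $L$.
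\end{proof}

\begin{lemma} \label{lemma: one step}
Let $N$ and $U$ be normal closed subgroups of a proalgebraic group $G$, with $G/N$ small and $G/U$ algebraic. Then every marking $h$ of $G/N$ lifts to a marking of $G/(N\cap U)$.
\end{lemma}
\begin{proof}
Put $A=G/U$, $B=G/NU$ and $K=\ker(A\onto B)$. These groups are algebraic. Let $b$ be the image of $h$ in $B$. Almost all $b_x$ are trivial, so we can choose lifts $a_x\in A(\kb)$, almost all trivial. For the infinitely many $x$ with $h_x=1$ (Lemma \ref{lemma: markings} (iii)), any element of $K(\kb)$ can serve as $a_x$. By Lemma \ref{lemma: finite generation}, after changing finitely many lifts, the $a_x$ with $h_x=1$ generate $K$.

By (\ref{eqn: fibre}), the pairs $(h_x,a_x)$ form a family in $G/(N\cap U)=G/N\times_BA$. It converges to $1$ because $h$ and $a$ do. The closed subgroup that it generates maps onto $G/N$ and contains the kernel $1\times K$, so it is the whole group.
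\end{proof}

\begin{prop} \label{prop: lift}
Let $G$ be a pro-$\CC$-group of rank at most $\kappa$ and let $h$ be a marking of a small quotient $H$ of $G$.
\begin{enumerate}
\item The marking $h$ lifts to a marking of $G$.
\item If all admissible embedding problems for $G$ are solvable, $h$ lifts to a basis of $G$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose coalgebraic subgroups $U_\lambda$ ($\lambda<\kappa$) of $G$ with trivial intersection. We define, by recursion on $\lambda\leq\kappa$, a descending chain of normal closed subgroups $N_\lambda$ and compatible markings $g^\lambda$ of the groups $G_\lambda=G/N_\lambda$ such that
\begin{equation} \label{eqn: step}
N_{\lambda+1}\subseteq U_\lambda\quad\text{and}\quad k[G_{\lambda+1}]\text{ is a finitely generated }k[G_\lambda]\text{-algebra}.
\end{equation}
Then $N_\kappa=1$, and $g^\kappa$ is a marking of $G$ lifting every $g^\lambda$.

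Start with $(G_0,g^0)=(H,h)$. At a limit ordinal, intersect the earlier subgroups and use Lemma \ref{lemma: markings} (ii). Now suppose that the construction has reached $\lambda<\kappa$. The algebra $k[G_\lambda]$ is generated over $k[H]$ by $|\lambda|$ finite sets, so $G_\lambda$ is small. By Lemma \ref{lemma: one step}, $g^\lambda$ lifts to a marking $q$ of
$$Q=G/(N_\lambda\cap U_\lambda).$$
The algebra $k[Q]$ is generated by $k[G_\lambda]$ and $k[G/U_\lambda]$. Hence $Q$ is small, and the choice $(G_{\lambda+1},g^{\lambda+1})=(Q,q)$ satisfies (\ref{eqn: step}). This proves (i).

For (ii) we make the successor step a little longer. Up to isomorphism there are at most $|k|\leq\kappa$ algebraic groups $C$, since each is defined in some $\operatorname{GL}_n$ by finitely many equations. Each has at most $\kappa$ markings, since these are finitely supported maps $X\to C(\kb)$. So we can list all marked $\CC$-groups, up to isomorphism and allowing repetitions, as $(C_\lambda,c^\lambda)$ with $\lambda<\kappa$. Having found $(Q,q)$ at stage $\lambda$, put
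$$s=(q_x,c^\lambda_x)_{x\in X}\quad\text{and}\quad S=\langle s\rangle\subseteq Q\times C_\lambda.$$
Then $s$ is a marking of $S$, and $S$ maps onto both factors. Thus $S$ is a pro-$\CC$-group, and the kernel of $S\onto Q$ is algebraic because it embeds into $C_\lambda$. By hypothesis, $G\onto Q$ lifts to an epimorphism $G\onto S$. Let $N_{\lambda+1}$ be its kernel and set $(G_{\lambda+1},g^{\lambda+1})=(S,s)$. Condition (\ref{eqn: step}) still holds, as $k[S]$ is generated by $k[Q]$ and $k[C_\lambda]$.

At the end, the morphism $G\onto G_{\lambda+1}\onto C_\lambda$ sends $g^\kappa$ to $c^\lambda$ for each $\lambda<\kappa$. By Lemma \ref{lemma: basis}, $g^\kappa$ is a basis.
\end{proof}

\subsection{Freeness and saturation} \label{subsec: main}

For $\rank(\Gamma)=\kappa$, condition (i) below says that $\Gamma$ is saturated. So the following result contains Theorem \ref{theo: intro main}.

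\begin{theo} \label{theo: main}
For a pro-$\CC$-group $\Gamma$ of rank at most $\kappa$, the following are equivalent:
\begin{enumerate}
\item[\rm(F)] $\Gamma$ is a free pro-$\CC$-group on $X$.
\item[\rm(i)] Every embedding problem {\rm(\ref{eqn: EP})} with $H$ small and $\rank(G)\leq\kappa$ is solvable.
\item[\rm(ii)] Every admissible embedding problem for $\Gamma$ is solvable.
\end{enumerate}
\end{theo}
\begin{proof}
(F)$\Rightarrow$(i): Let $\iota$ be a basis. By Proposition \ref{prop: lift} (i), the marking $\beta(\iota)$ of $H$ lifts to a marking $g$ of $G$. Let $\f\colon\Gamma\to G$ be the morphism with $\f(\iota)=g$. By Lemma \ref{lemma: markings} (i), $\f$ is an epimorphism and $\alpha\f=\beta$.

(i)$\Rightarrow$(ii): Let (\ref{eqn: EP}) be admissible, with kernel $K=\ker(\alpha)$. The coalgebraic subgroups of $G$ are closed under finite intersections and have trivial intersection. As $K$ is noetherian, one of them, $U$, satisfies $K\cap U=1$. Then $k[G]$ is generated by $k[H]$ and $k[G/U]$, so $G$ is small and (i) applies.

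(ii)$\Rightarrow$(F): Apply Proposition \ref{prop: lift} (ii) to $\Gamma$ and its trivial quotient.
\end{proof}

The analog of Iwasawa's theorem (\cite[Corollary 3.43]{Wib}) is a special case.

\begin{cor}
Let $k$ be countable. A pro-$\CC$-group $\Gamma$ of at most countable rank is free on a countably infinite set if and only if {\rm(\ref{eqn: EP})} is solvable whenever $G\in\CC$.
\end{cor}
\begin{proof}
For $\kappa=\aleph_0$ the small groups are the algebraic ones, so (\ref{eqn: EP}) is admissible exactly when $G\in\CC$.
\end{proof}

\begin{rem}
We did not use that free pro-$\CC$-groups exist, but the list $(C_\lambda,c^\lambda)$ provides one. The family with components $c^\lambda$ generates a closed subgroup of $\prod_{\lambda<\kappa}C_\lambda$ of rank at most $\kappa$. Its images in the finite subproducts are iterated subdirect products, so it is a pro-$\CC$-group, and it is free by Lemma \ref{lemma: basis}. For each $x$, Lemma \ref{lemma: finite generation} gives a marked $\CC$-group with $c_x\neq1$. Hence no member of the basis is trivial, and the rank is exactly $\kappa$ by Lemma \ref{lemma: markings} (iii). Theorem \ref{theo: main} now shows that a saturated pro-$\CC$-group of rank $\kappa$ exists and is unique up to isomorphism. The results of \cite{Wib} on saturated groups in positive characteristic or of rank less than $|k|$ lie outside Theorem \ref{theo: intro main}, and we do not reprove them.
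\end{rem}

\subsection{Other forms of saturation} \label{subsec: other}

Conditions (i) and (ii) of Theorem \ref{theo: main} are the first two of the seven in \cite[Theorem 3.24]{Wib}. For completeness we treat the other five. The arguments are condensed from \cite{Wib}; since (ii)$\Rightarrow$(i) is already known, no further transfinite induction is needed.

We consider embedding problems (\ref{eqn: EP}) with $K=\ker(\alpha)\neq1$, and speak of a \emph{$\CC$-embedding problem} if $G\in\CC$. If $K$ is algebraic, call a closed subgroup $L$ of $K$ \emph{large} if $L\neq1$ and, in case $\dim(K)>0$, also $\dim(L)>0$. The kernel $K$ is \emph{almost minimal} if it is algebraic and no proper large subgroup of $K$ is normal in $G$. The \emph{dimension} of a proalgebraic group $G$ is the transcendence degree of the domain $k[G^o]$, where $G^o=\varprojlim(G/U)^o$ with $U$ coalgebraic. Passing to a closed subgroup or a quotient replaces $k[G]$ and $k[G^o]$ by quotients or Hopf subalgebras, and increases neither rank nor dimension.

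\begin{prop}
For a pro-$\CC$-group $\Gamma$ of rank $\kappa$, each of the following is equivalent to the conditions of Theorem \ref{theo: main}.
\begin{enumerate}
\setcounter{enumi}{2}
\item Every embedding problem with $H$ small and $K$ almost minimal is solvable.
\item Given a $\CC$-embedding problem and a normal closed subgroup $N\subseteq\ker(\beta)$ of $\Gamma$ with $\Gamma/N$ small, some solution $\f$ satisfies $\f(N)=K$.
\item In the situation of {\rm(iv)}, $\f(N)$ is large in $K$ for some solution $\f$.
\item Given a $\CC$-embedding problem, let $M$ be the intersection of the kernels of its solutions. Then $\rank(\Gamma/M)=\kappa$ if $K$ is finite, and $\dim(\Gamma/M)=\kappa$ otherwise.
\item Every $\CC$-embedding problem has $\kappa$ solutions that together define an epimorphism from $\Gamma$ to the fibre product $P$ of $\kappa$ copies of $G$ over $H$.
\end{enumerate}
\end{prop}
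\begin{proof}
(i)$\Rightarrow$(vii): The group $P$ has rank at most $\kappa$ and is a pro-$\CC$-group, since the finite fibre powers of $G$ are iterated subdirect products. Solve the embedding problem $(P\onto H,\beta)$.

(vii)$\Rightarrow$(vi): The group $P$ is a quotient of $\Gamma/M$ and contains $K^\kappa$, which has rank $\kappa$, and dimension $\kappa$ if $\dim(K)>0$. The reverse inequalities hold because $k[\Gamma]$ has $\kappa$ generators.

(vi)$\Rightarrow$(v): Suppose that no $\f(N)$ is large. If $K$ is finite, then $N\subseteq M$ and $\Gamma/M$ is small, contrary to (vi). Otherwise every $\f(N)$ is finite, so $k[G]$ is integral over $k[G/\f(N)]$, which $\f^*$ maps into $k[\Gamma/NM]$. The algebras $\f^*(k[G])$ generate $k[\Gamma/M]$. Hence $k[\Gamma/M]$ is integral over $k[\Gamma/NM]$, an algebra with fewer than $\kappa$ generators. Its quotient $k[(\Gamma/M)^o]$ then has transcendence degree less than $\kappa$, again contrary to (vi).

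(v)$\Rightarrow$(iii): As in the proof of Theorem \ref{theo: main}, choose a coalgebraic subgroup $U$ of $G$ with $K\cap U=1$. Then $G=H\times_{G/KU}G/U$. Apply (v) to $G/U\onto G/KU$ and $\Gamma\onto H\onto G/KU$, with $N=\ker(\beta)$, to obtain $\f$. The morphism $\psi=(\beta,\f)\colon\Gamma\to G$ lifts $\beta$. The subgroup $\psi(N)=1\times\f(N)$ is large in $K$ and normal in $G$, so it equals $K$. Therefore $\psi$ is an epimorphism.

(iii)$\Rightarrow$(ii): We use induction on the pair formed by $\dim(K)$ and the number of components of $K_{\kb}$, ordered lexicographically. If $K$ is not almost minimal, it has a proper large subgroup $L$ that is normal in $G$. Both $K/L$ and $L$ precede $K$, and $G/L$ is small because $G$ is. So $\beta$ lifts to an epimorphism onto $G/L$, and then to one onto $G$.

(ii)$\Rightarrow$(iv): The projection $G\times_H\Gamma/N\onto\Gamma/N$ and the canonical map $\Gamma\onto\Gamma/N$ form an admissible embedding problem. A solution maps $N$ onto the kernel $K\times1$, and its first component is the required $\f$.

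Since (iv) clearly implies (v), the proof is complete.
\end{proof}

\end{document}
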